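\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PR}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ext}{\tau_\partial}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}

\title{A dimension threshold for the exponential quasi-ergodicity\\ of jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
Harris-type proofs of convergence to a quasi-stationary distribution require a comparison, uniform in time, between the survival probabilities of different initial conditions. We show that for jump processes with regular and confining rates this comparison is governed by the geometry of the jumps. For a constant drift and jumps along finitely many subspaces, we determine the exact worst-case growth of the survival ratio. For rates with second-order regularity it is $t^{q/2}$, where the integer $q$ is given by linear algebra. Exponential quasi-ergodicity holds for all such rates if and only if $q=0$. Without drift, this means that the subspaces can be ordered so that each one adds at most two dimensions, and an arbitrary L\'evy noise may then be superimposed. In dimensions one and two, a Doeblin condition is enough whatever the jump law. No smallness, reversibility or inequality between decay rates is assumed, and the rates may depend measurably on time. In particular, the Gibbs-type process studied by Velleret converges exponentially for every size of its jumps. The proof rests on a pattern theorem for surviving trajectories.

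\medskip
\noindent\textit{\textbf{Keywords:}} quasi-stationary distribution; jumps; comparison of survival; Feynman--Kac semigroup; concentration; pattern theorem.

\smallskip
\noindent\textit{\textbf{Mathematics Subject Classification:}} 60J76, 60G51, 47D08, 37A30, 92D15.

\section{Introduction}

\subsection{General presentation}

Let $X$ be a Markov process on $\R^d$ that dies at a time $\ext$. A quasi-stationary distribution (QSD) is a law $\alpha$ such that $\PR_\alpha(X_t\in\cdot\mid t<\ext)=\alpha$ for all $t$. The general criteria for exponential convergence to a QSD \cite{CV16,CV23,Vel22,BCGM} have three ingredients. Two of them, a Doeblin minorization and a confinement estimate, are familiar from the theory of conservative processes. The third is a bound such as
\begin{equation}\label{ratio}
\sup_{t\ge0}\ \sup_{x\in\R^d}\ \frac{\PR_x(t<\ext)}{\PR_\zeta(t<\ext)}<\infty ,
\end{equation}
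where $\zeta$ is the minorizing measure. In this paper $\zeta$ is the uniform law on the unit ball.

For elliptic diffusions, such bounds come from the Harnack inequality. A jump process, however, may keep a singular component at all times. It can stay at a favourable point, or move inside a favourable subspace, and \eqref{ratio} can then fail. Velleret \cite{Vel} proves \eqref{ratio} by showing that such trajectories die out at a strictly larger exponential rate than the process itself. Applying this method requires an inequality between two decay rates, at least one of which is unknown. In his example with jumps along the coordinate axes, the inequality is checked for small jumps, and he raises the possibility that large jumps lead to concentration.

We ask which jump mechanisms satisfy \eqref{ratio} for \emph{every} regular and confining choice of rates. For jumps along subspaces, a class that contains both examples of \cite{Vel}, we give a complete answer. We also find the exact order of the worst failure.

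The rest of this section presents examples, the form of the results and the related literature. Section~\ref{sec:res} states a general theorem, which is proved in Section~\ref{sec:proofs}. Section~\ref{sec:class} contains the classification, and Section~\ref{sec:levy} treats arbitrary L\'evy noises.

\subsection{Applications}\label{sec:appli}

Our first illustration is the process of \cite[Section 5]{Vel}. At rate one, it picks a coordinate uniformly and adds to it a centred Gaussian variable of variance $\sigma^2$. It dies at rate $\|x\|_\infty^2$. Exponential convergence to a unique QSD is proved in \cite{Vel} for $\sigma\le1/8$. By Corollary~\ref{cor:gibbs}, it holds for all $\sigma>0$ and all $d$.

Now let the Gaussian jumps be isotropic in $\R^3$, and let the extinction rate be $A|x|^2$. For large $A$ the ratio in \eqref{ratio} is of order $t^{3/2}$. If the jumps are restricted to the axes, or to the coordinate planes, convergence is exponential for every $A$. Thus a more singular jump law can behave better.

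Finally, let each jump modify one block of coordinates of $\R^6$ by a Gaussian vector. With the blocks $\{1,2\}$, $\{1,2,3,4\}$ and $\{3,4,5,6\}$, convergence is exponential for every confining extinction rate with bounded Hessian. If the first block is removed, the ratio in \eqref{ratio} is still $O(t^3)$, and this order is attained.

\subsection{Specification of the results and techniques}

\subsubsection{The processes under study}\label{sec:model}

Let $\Lambda$ be a L\'evy process in $\R^d$ and $\nu$ a finite measure on $\R^d$. Either may be zero. The process $X$ follows the increments of $\Lambda$. In addition it jumps from $x$ to $x+z$ at rate $g(t,x,z)\,\nu(dz)$, and it dies at rate $V(t,x)$. Here $g$ and $V$ are Borel functions with $0<g\le1$ and $V\ge0$. We write
\[
P_{s,t}f(x):=\E\big[f(X_t);\ t<\ext\mid X_s=x\big],
\qquad W(t,x):=V(t,x)+\int g(t,x,z)\,\nu(dz),
\]
and $P_t:=P_{0,t}$. An exponent $p\in(0,2]$ is fixed throughout.

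\begin{defn}\label{def:adm}
A family of functions $f:\R^d\to[0,\infty)$ is \emph{$p$-regular} if, for some $K>0$, all its members satisfy
\begin{equation}\label{reg}
f(x+y)+f(x-y)\le 2f(x)+2K|y|^p\,(1+f(x)),\qquad x\in\R^d,\ |y|\le1 .
\end{equation}
The rates $(g,V)$ are \emph{$p$-admissible} if:
\begin{itemize}
\item $V(t,x)$ and $-\log g(t,x,z)$ are bounded for bounded $(x,z)$, uniformly in $t$;
\item $\inf_tV(t,x)\to\infty$ as $|x|\to\infty$;
\item the functions $W(t,\cdot)$ and $-\log g(t,\cdot,z)$ form a $p$-regular family.
\end{itemize}
\end{defn}

A locally Lipschitz function with $|\nabla f|\le C(1+f)$ is $1$-regular. A $C^2$ function is $2$-regular if its Hessian is bounded above, or if $|\nabla f|+|\nabla^2f|\le C(1+f)$. Nothing is asked of the size of the constants.

\subsubsection{The convergence statements}

Let $B_R$ be the closed ball of radius $R$ centred at $0$. For $q\ge0$, consider the following \textbf{``comparison of survival''}:
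\begin{equation}\tag{$S_q$}
\|P_{s,t}\one\|_\infty\le C\,(1+t-s)^{q/p}\ \zeta P_{s,t}\one,\qquad 0\le s\le t .
\end{equation}
Thus $(S_0)$ is \eqref{ratio}, uniformly in the starting time.

\begin{defn}\label{def:eqe}
$X$ is \emph{exponentially quasi-ergodic} if $(S_0)$ holds and there is $\gamma>0$ with the following two properties.

(i) For every $R$ there is $C_R$ such that, for all probability measures $\mu$ and all $s\le t$,
\begin{equation}\label{EF}
\Big\|\frac{\mu P_{s,t}}{\mu P_{s,t}\one}-\frac{\zeta P_{s,t}}{\zeta P_{s,t}\one}\Big\|_{TV}\le\frac{C_R}{\mu(B_R)}\,e^{-\gamma(t-s)} .
\end{equation}

(ii) If the rates do not depend on time, there are a QSD $\alpha$, a number $\lambda\ge0$ and a bounded positive function $h$ with $\alpha(h)=1$, such that
\begin{equation}\label{QS}
\sup_{x\in\R^d}\big\|e^{\lambda t}\delta_xP_t-h(x)\,\alpha\big\|_{TV}\le Ce^{-\gamma t},\qquad t\ge0 .
\end{equation}
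\end{defn}

Estimate \eqref{QS} is the uniform exponential quasi-stationary convergence of \cite{Vel}. Since $h>0$, it implies $(S_0)$ and the uniqueness of the QSD.

\subsubsection{The classification}

Suppose that $\Lambda_t=vt$, and that $\nu$ is a sum of densities on subspaces $E_1,\dots,E_r$ that span $\R^d$. A sum $F$ of some of the $E_i$, possibly $\{0\}$, is called a \emph{trap} if $v\in F$ and if
\[
E_i\subset F\quad\text{or}\quad\dim(F+E_i)>\dim F+p,\qquad\text{for each } i .
\]
Let $q$ be the largest codimension of a trap. Under mild conditions on the densities, Theorem~\ref{th:class} states the following.
\begin{quote}
\itshape
Property $(S_q)$ holds for all $p$-admissible rates, and its exponent is attained. The process is exponentially quasi-ergodic for all $p$-admissible rates if and only if $q=0$.
\end{quote}
Theorem~\ref{th:levy} allows an arbitrary $\Lambda$. It also covers jumps along a curve and, when $d\le p$, every nonsingular law with full support.

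The threshold arises as follows. Take a trajectory that survives for a time $t$, and translate it by a small vector $y$ in a subspace $E$. After averaging over $\pm y$, its weight loses a factor of about $e^{-C|y|^pt}$. The affordable translations therefore fill a volume $t^{-\dim E/p}$, which fails to be summable exactly when $\dim E\le p$. In that case, inserting many small jumps along $E$ into a trajectory that lacks them multiplies its weight by an exponentially large factor. Such trajectories are therefore negligible, and we never need to know how fast they or the process die out.

\subsection{Comparison with the literature}

\subsubsection{Closest contributions}

Besides \cite{Vel}, a comparison of survival is obtained in \cite{CG} from the crossing of trajectories, with an application to a one-dimensional process with drift. The quasi-compactness criteria of \cite{Vil} allow singular components, provided that they decay faster than the semigroup. The kernel carried by the axes is also studied, by Krein--Rutman methods, in \cite[Section 12.2]{FGM}. We know of no earlier result for this kernel without a restriction on the parameters. Time-inhomogeneous criteria, in which a comparison of survival is a hypothesis, are given in \cite{BCG}.

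When the jumps have a density on all of $\R^d$ and there is no drift, the role of the dimension is classical. If $1/(W-\min W)$ is not locally integrable there is a principal eigenfunction, and otherwise atoms may appear \cite{Bur,BB,Cov,BCL}. See \cite{AGK} for exponential convergence and \cite{RS} for time-periodic coefficients. This is the case $r=1$, $v=0$ of the classification. There the singular part of the law consists of the trajectories without jumps, and it is explicit. In our setting the singular part is itself a killed jump process, and the rates may depend on time without any periodicity.

\subsubsection{Origin of the techniques}

Showing that a local configuration is frequent by inserting it in many places is the idea of Kesten's pattern theorem \cite{Kes}. Averaging over two opposite deformations comes from Pfister's proof of the Mermin--Wagner theorem \cite{Pfi}. For symmetric jumps and a quadratic $V$, the Fourier transform turns the generator into a Schr\"odinger operator of many-body type. Our threshold then corresponds to binding by weak potentials in dimensions one and two \cite{Sim}, which has many-body versions \cite{AP,CMP}. Superimposing a bound state on a translation-invariant system is reminiscent of \cite{GLL}, and a trial function close to that of Fact~\ref{fact:bind}(a) is used in \cite{AGK}. The passage from $(S_0)$ to convergence adapts the arguments of \cite{HM,CV23,BCGM}. All proofs are given in full.

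\section{Detailed description of the results}\label{sec:res}

\subsection{Notations}

The closed ball with centre $x$ and radius $\eps$ is $B(x,\eps)$. The Lebesgue measure $dx$ on $\R^d$ is normalized so that $B_1$ has measure one. Hence $\zeta=\one_{B_1}dx$. For a subspace $F$, $\Leb_F$ is a Lebesgue measure on $F$, with $\Leb_{\{0\}}=\delta_0$. The set $\cD(F)$ consists of the positive measures with a bounded, compactly supported density with respect to $\Leb_F$.

We put $\|\mu\|_{TV}:=\sup_{|f|\le1}|\mu(f)|$ and $|\nu|:=\nu(\R^d)$. The \emph{law of a variable $D$ on an event $\Gamma$} is the unnormalized measure $\PR(D\in\cdot\,;\Gamma)$. The constants $C$ and $c$ may change from line to line.

\subsection{A general theorem in discrete time}

\subsubsection{The basic assumptions}

Let $(\Omega,m)$ be a probability space, and let $D:\Omega\to\R^d$ and $U_n:\R^d\times\Omega\to[0,\infty)$, $n\ge0$, be measurable. We study the kernels
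\[
Q_nf(x):=\int_\Omega e^{-U_n(x,\omega)}f(x+D(\omega))\,m(d\omega),\qquad Q_{n,T}:=Q_n\cdots Q_{T-1}.
\]

\begin{itemize}
\item[$(H0)$] \textbf{``Exhaustion of the noise''.} There are increasing events $\Omega_L$, $L\ge1$, with $m(\Omega_L)\to1$. For all $L$ and $R$, $D$ is bounded on $\Omega_L$, and $U_n$ is bounded on $B_R\times\Omega_L$ uniformly in $n$.
\end{itemize}
Let $\mu_L$ be the law of $D$ on $\Omega_L$. A positive measure $\rho$ is \emph{reachable} if $\rho\le C\mu_L$ for some $C$ and $L$.
\begin{itemize}
\item[$(H1)$] \textbf{``Local mixing''.} Every element of $\cD(\R^d)$ is reachable.
\item[$(H2)$] \textbf{``Confinement''.} For each $L$, $\inf\{U_n(x,\omega):n\ge0,\ x\notin B_R,\ \omega\in\Omega_L\}\to\infty$ as $R\to\infty$.
\item[$(H3)$] \textbf{``Regularity''.} The functions $U_n(\cdot,\omega)$ form a $p$-regular family, with constant $K$.
\end{itemize}
By $(H0)$ and $(H1)$, for each $R\ge1$ there is $c_R\in(0,1]$ such that
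\begin{equation}\label{doeblin}
Q_n(x,dy)\ge c_R\,\one_{B_R}(y)\,dy,\qquad x\in B_R,\ n\ge0 .
\end{equation}
We fix any $b\ge0$ such that $Q_n(x,B_1)\ge e^{-b}$ for all $x\in B_1$ and all $n$, and we set $M:=b+1$.

\subsubsection{The key property}

\begin{defn}\label{def:bind}
A finite, symmetric, compactly supported positive measure $\eta$ is \emph{binding} if it is carried by a subspace $E$ with the following property. For every $A'\ge1$ there is an even Borel function $\varphi:E\to[0,\infty)$, vanishing outside $B_{1/A'}$, with $\log\varphi$ bounded on $\{\varphi>0\}$, such that
\[
\int\varphi\,(\eta*\varphi)\,d\Leb_E>A'\int|y|^p\varphi(y)^2\,\Leb_E(dy).
\]
\end{defn}

The following examples are checked in the appendix.

\begin{fact}\label{fact:bind}
(a) If $1\le\dim E\le p$, then $\one_{B_1}\Leb_E$ is binding.

(b) A finite, symmetric, compactly supported $\eta$ is binding if $\eta(B_\eps)/\eps^p\to\infty$ as $\eps\to0$.
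\end{fact}

\begin{defn}
A \emph{$q$-ladder} for a reachable measure $\rho$ is a sequence of binding measures $\eta_1,\dots,\eta_k$, $k\ge0$, such that each $\rho_j:=\rho*\eta_1*\dots*\eta_j$ is reachable and
\[
\rho_k(B(x,\eps))\le C\eps^{d-q},\qquad x\in\R^d,\ 0<\eps\le1 .
\]
\end{defn}

\begin{itemize}
\item[$(H4)_q$] \textbf{``Ladder property''.} There is an event $\Omega^\circ$ such that $U_n(x,\omega)\ge4M$ for all $n$, all $x$ and all $\omega\notin\Omega^\circ$. For each $L$, the law of $D$ on $\Omega_L\cap\Omega^\circ$ is a finite sum of measures that each have a $q$-ladder.
\end{itemize}
One usually takes $\Omega^\circ=\Omega$, and the property then concerns the noise alone. We use a smaller event only to take advantage of a drift.

\subsubsection{The central result}

Let $\alpha_T:=\zeta Q_{0,T}/\zeta Q_{0,T}\one$.

\begin{theo}\label{th:main}
Assume $(H0)$--$(H3)$ and $(H4)_q$ for some $q\ge0$. Then, for all $T\ge0$,
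\begin{equation}\label{main1}
\|Q_{0,T}\one\|_\infty\le C(1+T)^{q/p}\ \zeta Q_{0,T}\one .
\end{equation}
If $q=0$, there is also $\theta<1$ such that, for all bounded Borel $f$,
\begin{equation}\label{main2}
\|Q_{0,T}f-\alpha_T(f)\,Q_{0,T}\one\|_\infty\le C\theta^T\|f\|_\infty\ \zeta Q_{0,T}\one .
\end{equation}
Given the noise, the events $\Omega_L$, $\Omega^\circ$ and the ladders, the constants depend on $(U_n)$ only through $K$, $b$ and the bounds in $(H0)$ and $(H2)$.
\end{theo}

\begin{cor}\label{cor:low}
If $d\le p$, then $(H0)$ and $(H1)$ imply $(H4)_0$ with $\Omega^\circ=\Omega$. Hence $(H0)$--$(H3)$ imply \eqref{main1} with $q=0$, and \eqref{main2}.
\end{cor}

\begin{proof}
By Fact~\ref{fact:bind}(a), $\zeta$ is binding. The measure $\mu_L*\zeta$ lies in $\cD(\R^d)$, so it is reachable.
\end{proof}

\subsection{Exponential convergence in continuous time}\label{sec:cont}

We return to Subsection~\ref{sec:model}. Replacing $(g,\nu)$ by $(g/e,e\nu)$ changes neither the process nor any hypothesis of this paper. We may therefore assume here that $-\log g\ge1$.

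Fix a window length $N>0$ and a starting time $s$. A point $\omega\in\Omega$ consists of a path $(\Lambda_u)_{u\le N}$ and of the points $(u_i,z_i)$ of an independent Poisson process on $[0,N]\times\R^d$ with intensity $du\,\nu(dz)$. Put
\[
\xi_u:=\Lambda_u+\sum_{u_i\le u}z_i,\qquad D:=\xi_N,\qquad s_n:=s+nN,
\]
\begin{equation}\label{defU}
U_n(x,\omega):=\int_0^NW(s_n+u,x+\xi_u)\,du-\sum_i\log g(s_n+u_i,\,x+\xi_{u_i-},\,z_i).
\end{equation}
Let $\Omega_L$ be the event that $\sup_{u\le N}|\Lambda_u|\le L$, that there are at most $L$ Poisson points, and that all $|z_i|\le L$.

\begin{prop}\label{prop:cont}
For $p$-admissible rates, $Q_n=e^{-N|\nu|}P_{s_n,s_{n+1}}$, and $(H0)$, $(H2)$, $(H3)$ hold uniformly in $s$. Suppose that, for some $N$, $(H1)$ and $(H4)_q$ hold with $b$ and $\Omega^\circ$ independent of $s$. Then $(S_q)$ holds. If $q=0$, then $X$ is exponentially quasi-ergodic.
\end{prop}

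Reachable measures are easy to describe in this setting. Let $\mu^\Lambda_L$ be the law of $\Lambda_N$ on $\{\sup_{u\le N}|\Lambda_u|\le L\}$, and let $\nu_L:=\one_{B_L}\nu$. Then
\begin{equation}\label{muL}
\mu_L=\mu_L^\Lambda*\sum_{n\le L}e^{-N|\nu|}\frac{N^n}{n!}\,\nu_L^{*n}.
\end{equation}
Call a measure \emph{$\nu$-dominated} if it is at most $C(\delta_0+\nu_L)^{*L}$ for some $C$ and $L$. This class is stable under convolution. By \eqref{muL}, each $\mu^\Lambda_L$ is reachable, and \emph{the convolution of a reachable measure with a $\nu$-dominated measure is reachable}.

\section{Proofs of the general results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:main}}

Write $Z_n:=\|Q_{0,n}\one\|_\infty$, so that $Z_n\ge e^{-bn}$. The first step gives a priori estimates, including a polynomial bound on the survival ratio.

\begin{lem}\label{lem:apriori}
Under $(H0)$--$(H3)$, the following hold.
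\begin{itemize}
\item[(a)] There are $\eps_R\to0$ such that $Q_n(x,B_R^c)\le\eps_R$ for all $x$, and $Q_n\one\le\eps_R$ outside $B_R$.
\item[(b)] $\inf_T\alpha_T(B_1)>0$.
\item[(c)] If $n\le T$, $u:=Q_{n,T}\one$ and $\eps:=(1+T)^{-1/p}$, then $u(x)\le C_R\,\eps^{-d}\int_{B(x,\eps)}u$ for $x\in B_R$.
\item[(d)] $Z_T\le C(1+T)^{d/p}\,\zeta Q_{0,T}\one$.
\end{itemize}
\end{lem}

The second step measures the gain produced by inserting binding jumps.

\begin{lem}\label{lem:offset}
Let $\eta$ be binding and let $c,A>0$. There are $\kappa>0$ and a symmetric probability measure $\pi$ on $B_1$ with the following property. For all $\ell\ge1$ and all $a_0,\dots,a_\ell\ge0$ with $\sum_sa_s\le A\ell$,
\begin{equation}\label{gain}
\int\pi(dy_0)\prod_{s=1}^\ell(\delta_0+c\eta)(dw_s)\ \prod_{s=0}^\ell\one_{B_1}(y_s)\,e^{-a_s|y_s|^p}\ \ge\ e^{\kappa\ell},
\end{equation}
where $y_s:=y_0+w_1+\dots+w_s$.
\end{lem}

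The third step is the pattern theorem. For $x\in\R^d$ and $\omega=(\omega_0,\dots,\omega_{n-1})\in\Omega^n$, put
\[
x_i:=x+\sum_{l<i}D(\omega_l),\qquad \cU:=\sum_{i<n}U_i(x_i,\omega_i),\qquad \bQ^n_x(d\omega):=e^{-\cU}\,m^{\otimes n}(d\omega).
\]
The mass of $\bQ^n_x$ is $Q_{0,n}\one(x)$. A family of events $\mathcal E_{n,x}\subset\Omega^n$ is \emph{negligible} if there are $C,\kappa>0$ such that $\bQ^n_x(\mathcal E_{n,x})\le Ce^{-\kappa n}Z_n$ for all $n$ and $x$.

\begin{prop}\label{prop:pattern}
Under the assumptions of Theorem~\ref{th:main}, there are $R$ and an event $\Gamma$ (after adjoining an independent uniform variable to $\Omega$) such that:
\begin{itemize}
\item[(a)] the law $\sigma$ of $D$ on $\Gamma$ has compact support, and $\sigma(B(x,\eps))\le C\eps^{d-q}$ for all $x$ and $\eps\le1$;
\item[(b)] the event that no $i<n$ has both $x_i\in B_R$ and $\omega_i\in\Gamma$ is negligible.
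\end{itemize}
\end{prop}

Steps 4 and 5 then deduce \eqref{main1} and \eqref{main2}.

\subsubsection{Step 1: proof of Lemma~\ref{lem:apriori}}

(a) We have $Q_n\one(x)\le m(\Omega_L^c)+\exp(-\inf_{\Omega_L}U_n(x,\cdot))$. By $(H2)$, $Q_n\one(x)\to0$ as $|x|\to\infty$, uniformly in $n$. For $|x|\le R/2$ we also have $Q_n(x,B_R^c)\le m(|D|>R/2)$. These two bounds give (a).

(b) Fix $R\ge1$ with $\eps_R\le c_1/2$. Put $\zeta_n:=\zeta Q_{0,n}$ and $r_n:=\zeta_n(\R^d)/\zeta_{n+1}(B_1)$. By \eqref{doeblin} and (a), for $n\ge1$,
\[
\zeta_n(\R^d)\le\zeta_n(B_R)+\eps_R\,r_{n-1}\,\zeta_n(B_1)\le\Big(\frac1{c_R}+\frac{r_{n-1}}2\Big)\zeta_{n+1}(B_1).
\]
Since $r_0\le1/c_1$, the sequence $(r_n)$ is bounded. Finally $\alpha_{n+1}(B_1)\ge1/r_n$, because $\zeta_{n+1}(\R^d)\le\zeta_n(\R^d)$.

(c) Write $u(x)=\E\,e^{-\cU(x)}$, where $\cU(x)$ is the sum of $U_n,\dots,U_{T-1}$ along the trajectory started at $x$ at time $n$. Put $a:=K/(1+T)$. For $|y|\le\eps$, $(H3)$ gives
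\[
\cU(x+y)+\cU(x-y)\le2(1+a)\,\cU(x)+2K .
\]
By convexity of the exponential and Jensen's inequality,
\[
\tfrac12\big(u(x+y)+u(x-y)\big)\ge e^{-K}\,\E\,e^{-(1+a)\cU(x)}\ge e^{-K}u(x)^{1+a}.
\]
For $x\in B_R$, $R\ge1$, we have $u(x)\ge c_Re^{-bT}$, so that $u(x)^a\ge(c_Re^{-b})^K$. Integrating over $|y|\le\eps$ gives (c).

(d) Fix $T$, and put $u_n:=Q_{n,T}\one$ and $\bar u_n:=\zeta(u_n)$. By \eqref{doeblin}, for all $R\ge1$,
\begin{equation}\label{lower}
u_n\ge c_R\int_{B_R}u_{n+1}\ \text{ on }B_R,\qquad\text{and in particular}\quad\bar u_n\ge c_1\bar u_{n+1}.
\end{equation}
Take $R$ as in (b). By (a), (c) and \eqref{lower} with radius $R+1$,
\[
\|u_n\|_\infty\le\sup_{B_R}u_{n+1}+\eps_R\|u_{n+1}\|_\infty\le C(1+T)^{d/p}\,\bar u_n+\tfrac{c_1}2\|u_{n+1}\|_\infty .
\]
So the numbers $r'_n:=\|u_n\|_\infty/\bar u_n$ satisfy $r'_n\le C(1+T)^{d/p}+r'_{n+1}/2$. As $r'_T=1$, (d) follows. \qed

\subsubsection{Step 2: proof of Lemma~\ref{lem:offset}}

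Decreasing $c$ decreases the left side of \eqref{gain}, so we may assume $c|\eta|\le1$. Choose $A'\ge1$ with $A/(cA')\le1/8$ and $A/A'^p\le1/8$. Take $E$ and $\varphi$ from Definition~\ref{def:bind}, normalized by $\int\varphi^2d\Leb_E=1$. Set
\[
\beta:=c\int\varphi\,(\eta*\varphi)\,d\Leb_E\in(0,1],\qquad\tilde\varphi:=\varphi+c\,\eta*\varphi,\qquad\pi:=\frac{\varphi\tilde\varphi}{1+\beta}\,\Leb_E .
\]
Then $\pi$ is a symmetric probability measure on $B_{1/A'}$.

Let $(Y_s)$ be the Markov chain on $\{\varphi>0\}$, with initial law $\pi$, whose increment $w$ from $y$ has law
\[
\frac{\varphi(y+w)}{\tilde\varphi(y)}\,(\delta_0+c\eta)(dw).
\]
The pair $(Y_0,Y_1-Y_0)$ has law $(1+\beta)^{-1}\varphi(y)\varphi(y+w)\,\Leb_E(dy)\,(\delta_0+c\eta)(dw)$. This law is invariant under $(y,w)\mapsto(y+w,-w)$, so the chain is stationary.

Restrict the integral in \eqref{gain} to paths in $\{\varphi>0\}$ and express it through this chain. By Jensen's inequality and stationarity, it is at least
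\[
\E\exp\Big(\sum_{s=1}^\ell\log\frac{\tilde\varphi(Y_{s-1})}{\varphi(Y_s)}-\sum_{s=0}^\ell a_s|Y_s|^p\Big)
\ge\exp\Big(\ell\,\pi\big(\log(\tilde\varphi/\varphi)\big)-A\ell\,\pi(|y|^p)\Big).
\]
All the logarithms here are bounded. A second use of Jensen's inequality gives
\[
\pi\big(\log(\tilde\varphi/\varphi)\big)\ge-\log\pi(\varphi/\tilde\varphi)=\log(1+\beta)\ge\beta/2 .
\]
On the other hand,
\[
A\,\pi(|y|^p)\le A\int|y|^p\varphi^2\,d\Leb_E+\frac{A\beta}{A'^p}\le\frac{A\beta}{cA'}+\frac{A\beta}{A'^p}\le\frac\beta4 .
\]
The lemma holds with $\kappa=\beta/4$. \qed

\subsubsection{Step 3: proof of Proposition~\ref{prop:pattern}}

Since $Z_n\ge e^{-bn}$ and $M=b+1$, the event $\{\cU>Mn\}$ is negligible. So is any event of $m^{\otimes n}$-probability at most $e^{-Mn}$. We may assume $n\ge1$ throughout.

\paragraph{Definition of the types.}
Fix $\eps_0\in(0,1/2)$ with $2(2\eps_0)^{1/4}\le e^{-M}$, and $L$ with $m(\Omega_L)\ge1-\eps_0$. By $(H4)_q$, the law $\rho$ of $D$ on $\Omega_L\cap\Omega^\circ$ is a sum $\sum_{\iota=1}^{n_0}\rho_{\iota,0}$ of measures with $q$-ladders. Write
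\[
\rho_{\iota,j}=\rho_{\iota,j-1}*\eta_{\iota,j},\qquad1\le j\le k_\iota .
\]
All these measures are at most $C\mu_{L'}$ for some $L'\ge L$. Define on $\Omega$
\[
f_{\iota,0}:=(1-\eps_0)\,\one_{\Omega_L\cap\Omega^\circ}\frac{d\rho_{\iota,0}}{d\rho}(D),\qquad
f_{\iota,j}:=c_0\,\one_{\Omega_{L'}}\frac{d\rho_{\iota,j}}{d\mu_{L'}}(D)\quad(j\ge1).
\]
Here $c_0\in(0,1]$ is so small that the functions with $j\ge1$ sum to at most $\eps_0$. The sum of all the $f_{\iota,j}$ is then at most one.

Using an independent uniform variable, we construct disjoint events $\Gamma_{\iota,j}\subset\Omega_{L'}$ with conditional probabilities $f_{\iota,j}$. The law $\sigma_{\iota,j}$ of $D$ on $\Gamma_{\iota,j}$ is $(1-\eps_0)\rho_{\iota,0}$ for $j=0$, and $c_0\rho_{\iota,j}$ for $j\ge1$. Hence
\begin{equation}\label{types}
\sigma_{\iota,j}\ge c_0\,\sigma_{\iota,j-1}*\eta_{\iota,j},\qquad m\Big(\Omega^\circ\setminus\bigcup_\iota\Gamma_{\iota,0}\Big)\le2\eps_0 .
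\end{equation}
Put $\Gamma:=\bigcup_\iota\Gamma_{\iota,k_\iota}$. It satisfies (a). Let $N_{\iota,j}$ be the number of indices $i<n$ with $\omega_i\in\Gamma_{\iota,j}$.

\begin{lem}\label{lem:climb}
For every $\iota$, $1\le j\le k_\iota$ and $\delta>0$, there is $\delta'>0$ such that the event $\{N_{\iota,j-1}\ge\delta n,\ N_{\iota,j}<\delta'n\}$ is negligible.
\end{lem}

\begin{proof}
We drop the index $\iota$ and write $\eta:=\eta_{\iota,j}$. It suffices to treat
\[
\mathcal E:=\{\cU\le Mn,\ N_{j-1}\ge\delta n,\ N_j<\delta'n\}.
\]
By $(H2)$, choose $R$ such that $U_i\ge2M/\delta$ on $B_R^c\times\Omega_{L'}$ for all $i$. On $\mathcal E$, at least $\ell:=\lceil\delta n/2\rceil$ indices $i$ have $\omega_i\in\Gamma_{j-1}$ and $x_i\in B_R$. Let $I(\omega)=\{i_1<\dots<i_\ell\}$ be the first $\ell$ of them.

Let $\bar U$ bound all the $U_i$ on $B_{R+1}\times\Omega_{L'}$. Take $\kappa$ and $\pi$ from Lemma~\ref{lem:offset}, applied with
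\[
c:=c_0e^{-\bar U},\qquad A:=2K(1+M)/\delta .
\]
None of these quantities depends on $\delta'$.

For $S\subset\{0,\dots,n-1\}$, $y\in\R^d$ and $w=(w_l)_{l\in S}$, define the offsets $Y_i:=y+\sum_{l\in S,\,l<i}w_l$ for $0\le i\le n$. Set
\[
\Psi(\omega,S):=c^{|S|}\iint\one_{\{Y_0,\dots,Y_n\in B_1\}}\exp\Big(-\sum_{i<n,\ i\notin S}U_i(x_i+Y_i,\omega_i)\Big)\,\pi(dy)\,\eta^{\otimes S}(dw).
\]
We bound from both sides the quantity
\[
\Sigma:=\int_{\mathcal E}\ \sum_{S\subset I(\omega)}\Psi(\omega,S)\ m^{\otimes n}(d\omega).
\]

\emph{Lower bound.} Fix $\omega\in\mathcal E$. As $U_i\ge0$, extending the sum in the exponential to all $i<n$ decreases $\Psi$. The change $(y,w)\mapsto(-y,-w)$ preserves the measure and the indicator, and it changes the sign of every $Y_i$. So we may replace the exponential by its average over the two signs. By convexity and $(H3)$, this average is at least
\[
e^{-\cU}\exp\Big(-K\sum_{i<n}\big(1+U_i(x_i,\omega_i)\big)|Y_i|^p\Big).
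\]
Summing over $S\subset I(\omega)$ amounts to expanding the product of the measures $\delta_0+c\eta$ in \eqref{gain}. Indeed $Y_i=y_s$ for $i_s<i\le i_{s+1}$, with $i_0:=-1$ and $i_{\ell+1}:=n$. The resulting coefficients $a_s$ have sum $K(n+\cU)\le A\ell$. Lemma~\ref{lem:offset} therefore gives
\begin{equation}\label{Slow}
\Sigma\ge e^{\kappa\delta n/2}\ \bQ^n_x(\mathcal E).
\end{equation}

\emph{Upper bound.} Now fix $S$ and $y$, and integrate over $\omega$ and $w$. The points $x'_i:=x_i+Y_i$ form a trajectory from $x+y$. Its $i$-th step is $D(\omega_i)$ for $i\notin S$, and $D(\omega_i)+w_i$ for $i\in S$. The constraints $\omega\in\mathcal E$, $S\subset I(\omega)$ and $Y_0,\dots,Y_n\in B_1$ imply the following ones, which are all that we keep:
\begin{itemize}
\item $\omega_i\in\Gamma_{j-1}$ and $x'_i\in B_{R+1}$ for each $i\in S$;
\item fewer than $\delta'n$ indices $i\notin S$ have $\omega_i\in\Gamma_j$.
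\end{itemize}
For $i\in S$, the integrand now depends on $(\omega_i,w_i)\in\Gamma_{j-1}\times\R^d$ only through the step $D(\omega_i)+w_i$. Including the factor $c$, this step is integrated against
\[
c\,\sigma_{j-1}*\eta\le e^{-\bar U}\sigma_j ,
\]
by \eqref{types}. We may thus replace it by $D(\omega'_i)$, where $\omega'_i$ is integrated over $\Gamma_j$ against $e^{-\bar U}m$. Since $x'_i\in B_{R+1}$, we have $e^{-\bar U}\le e^{-U_i(x'_i,\omega'_i)}$. This restores the factors that were missing from the weight of the new trajectory. The contribution of $(S,y)$ is therefore at most
\[
\bQ^n_{x+y}\big(S\subset\mathcal J,\ |\mathcal J\setminus S|<\delta'n\big),\qquad\text{where }\mathcal J:=\{i<n:\omega_i\in\Gamma_j\}.
\]
A given trajectory belongs to this event for at most $\sum_{k<\delta'n}\binom nk$ sets $S$. For $\delta'\le1/2$ this number is at most $e^{n\mathsf h(\delta')}$, where $\mathsf h$ is the binary entropy function. Summing over $S$ and integrating over $y$ gives
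\begin{equation}\label{Sup}
\Sigma\le e^{n\mathsf h(\delta')}Z_n .
\end{equation}

Choose $\delta'$ with $\mathsf h(\delta')\le\kappa\delta/4$. Then \eqref{Slow} and \eqref{Sup} give $\bQ^n_x(\mathcal E)\le e^{-\kappa\delta n/4}Z_n$.
\end{proof}

\paragraph{End of the proof of Proposition~\ref{prop:pattern}.}
When $\cU\le Mn$, at most $n/4$ indices have $\omega_i\notin\Omega^\circ$. By \eqref{types}, the $m^{\otimes n}$-probability that at least $n/4$ indices have $\omega_i\in\Omega^\circ\setminus\bigcup_\iota\Gamma_{\iota,0}$ is at most $2^n(2\eps_0)^{n/4}\le e^{-Mn}$. So, outside a negligible event, $N_{\iota,0}\ge n/(2n_0)$ for some $\iota$.

Apply Lemma~\ref{lem:climb} successively along each of the finitely many ladders. This gives $\delta>0$ such that, outside a negligible event, $\cU\le Mn$ and at least $\delta n$ indices have $\omega_i\in\Gamma$. Choose $R$ such that $U_i>M/\delta$ on $B_R^c\times\Omega_{L'}$ for all $i$. One of these indices must then have $x_i\in B_R$. This proves (b). \qed

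\subsubsection{Step 4: the comparison of survival}

Fix $T$, and let $u_n:=Q_{n,T}\one$, $\bar u_n:=\zeta(u_n)$ and $\eps:=(1+T)^{-1/p}$. Decompose the trajectories according to the first index $n<T$, if any, with $x_n\in B_R$ and $\omega_n\in\Gamma$. Proposition~\ref{prop:pattern}(b) gives, for all $x$,
\begin{equation}\label{first}
u_0(x)\le Ce^{-\kappa T}Z_T+C\sum_{n<T}e^{-\kappa n}Z_n\ \sup_{x'\in B_R}\int u_{n+1}(x'+z)\,\sigma(dz).
\end{equation}
Take $R'$ such that $B_{R'}$ contains $B_{R+1}+\operatorname{supp}\sigma$. By Lemma~\ref{lem:apriori}(c) and Proposition~\ref{prop:pattern}(a), for $x'\in B_R$,
\[
\int u_{n+1}(x'+z)\,\sigma(dz)\le C\eps^{-d}\int_{B_{R'}}u_{n+1}(y)\,\sigma(B(y-x',\eps))\,dy\le C\eps^{-q}\int_{B_{R'}}u_{n+1}.
\]
By \eqref{lower} and Lemma~\ref{lem:apriori}(b),(d),
\[
\bar u_0\ge\zeta Q_{0,n}(B_1)\ c_{R'}\int_{B_{R'}}u_{n+1}\ge c\,(1+n)^{-d/p}Z_n\int_{B_{R'}}u_{n+1}.
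\]
Insert these bounds in \eqref{first}, and use Lemma~\ref{lem:apriori}(d) for its first term. We get
\[
u_0(x)\le C\,\eps^{-q}\,\bar u_0\sum_{n\le T}e^{-\kappa n}(1+n)^{d/p}\le C(1+T)^{q/p}\,\bar u_0 ,
\]
which is \eqref{main1}.

\subsubsection{Step 5: contraction when $q=0$}

We apply \eqref{main1} to the shifted sequences $(U_{n+i})_{i\ge0}$. This gives $C_0\ge1$, independent of $n$ and $T$, with $\|u_n\|_\infty\le C_0\bar u_n$. In particular $u_n\le C_0\bar u_{n+1}Q_n\one$.

Choose $R\ge1$ with $\eps_R\le c_1/4$, then $R'\ge R$ with $C_0\eps_{R'}\le c_1c_R/24$. By \eqref{lower} and Lemma~\ref{lem:apriori}(a),
\begin{equation}\label{lyap}
\bar u_{n+1}Q_n\one\le\frac{\bar u_n}4+\one_{B_R}\frac{u_n}{c_R},\qquad\text{and}\qquad u_n\le\frac{c_R}{24}\,\bar u_n\ \text{ outside }B_{R'} .
\end{equation}
Put $a:=c_{R'}/C_0\le1$, $\beta:=ac_R/2$ and $\theta:=1-a/2$. We claim that
\begin{equation}\label{contr}
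|f|\le u_{n+1}+\beta\bar u_{n+1}\quad\Longrightarrow\quad|Q_nf-ku_n|\le\theta\,(u_n+\beta\bar u_n),\qquad\text{where }k:=\frac{a\,\zeta(f)}{\bar u_{n+1}} .
\end{equation}

For $x\in B_{R'}$, the measure $Q_n(x,\cdot)-a\,u_n(x)\,\zeta/\bar u_{n+1}$ is positive, by \eqref{doeblin}. It integrates $f$ to $Q_nf(x)-ku_n(x)$, and $u_{n+1}$ to $(1-a)u_n(x)$. By \eqref{lyap}, on $B_{R'}$,
\[
|Q_nf-ku_n|\le(1-a)u_n+\beta\bar u_{n+1}Q_n\one\le(1-a/2)u_n+\beta\bar u_n/4 .
\]
Outside $B_{R'}$ we use $|k|\le2a$ and $3au_n\le\beta\bar u_n/4$. There,
\[
|Q_nf-ku_n|\le(1+2a)u_n+\beta\bar u_n/4\le(1-a)u_n+\beta\bar u_n/2 .
\]
This proves \eqref{contr}.

Let $|f|\le1=u_T$. Since $Q_nu_{n+1}=u_n$, iterating \eqref{contr} gives a number $k$ with $|Q_{0,T}f-ku_0|\le\theta^T(u_0+\bar u_0)$. Integration against $\zeta$ yields $|\alpha_T(f)-k|\le2\theta^T$. Together with $u_0\le C_0\bar u_0$, this proves \eqref{main2}.

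The sequence $(U_n)$ has entered the constants only through the quantities listed in Theorem~\ref{th:main}, whose proof is now complete. \qed

\subsection{Proof of Proposition~\ref{prop:cont}}

\paragraph{Step 1: the assumptions.}
Condition on $\Lambda$. The probability that $X$ survives a window, with its additional jumps in $du_i\,dz_i$, is $e^{-U_n}\prod_idu_i\,\nu(dz_i)$. The corresponding probability for the Poisson process is $e^{-N|\nu|}\prod_idu_i\,\nu(dz_i)$. Hence $Q_n=e^{-N|\nu|}P_{s_n,s_{n+1}}$.

On $\Omega_L$ we have $\sup_u|\xi_u|\le L+L^2$, which gives $(H0)$ and $(H2)$. For $(H3)$, apply \eqref{reg} to each term of \eqref{defU}, and use $1-\log g\le-2\log g$. The constant $K$ is then multiplied by at most $\max(N,2)$.

\paragraph{Step 2: real times.}
Let $s_T\le t<s_{T+1}$. By Lemma~\ref{lem:apriori}(b) and \eqref{doeblin}, $\zeta P_{s,s_{T+1}}\one\ge c\,\zeta P_{s,s_T}\one$. Survival probabilities decrease with time, so both quantities are comparable to $\zeta P_{s,t}\one$. Thus \eqref{main1} gives $(S_q)$.

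From now on $q=0$. For $x\in B_R$, $R\ge1$,
\[
Q_{0,T+1}\one(x)\ge c_R\,\zeta Q_{1,T+1}\one\ge\frac{c_R}{C_0}\|Q_{1,T+1}\one\|_\infty\ge\frac{c_R}{C_0}\,\zeta Q_{0,T+1}\one .
\]
Consequently
\begin{equation}\label{harn}
P_{s,t}\one\ge c'_R\ \zeta P_{s,t}\one\quad\text{on }B_R .
\end{equation}
Let $\alpha_{s,t}:=\zeta P_{s,t}/\zeta P_{s,t}\one$. The function $P_{s_T,t}(f-\alpha_{s,t}(f))$ has mean zero under $\alpha_T$. Applying \eqref{main2} to it gives
\begin{equation}\label{main3}
\|P_{s,t}f-\alpha_{s,t}(f)P_{s,t}\one\|_\infty\le Ce^{-\gamma(t-s)}\|f\|_\infty\ \zeta P_{s,t}\one ,
\end{equation}
where $e^{-\gamma N}=\theta$. Integrating against $\mu$ and using \eqref{harn}, we obtain \eqref{EF}.

\paragraph{Step 3: time-independent rates.}
Let $\Phi_t(\mu):=\mu P_t/\mu P_t\one$. These maps form a semigroup and are continuous in total variation. By Lemma~\ref{lem:apriori}(b), $\Phi_{nN}(\zeta)(B_1)\ge c$. Applying \eqref{EF} to these laws shows that $(\Phi_{nN}(\zeta))_n$ is a Cauchy sequence. Its limit $\alpha$ satisfies $\alpha(B_1)\ge c$ and $\Phi_N(\alpha)=\alpha$.

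By \eqref{EF}, $\Phi_N$ has no other fixed point. Since $\Phi_t(\alpha)$ is fixed by $\Phi_N$, it equals $\alpha$. So $\alpha$ is a QSD, $\alpha P_t=e^{-\lambda t}\alpha$ for some $\lambda\ge0$, and $\|\Phi_t(\zeta)-\alpha\|_{TV}\le Ce^{-\gamma t}$.

Let $h_t:=e^{\lambda t}P_t\one$, so that $\alpha(h_t)=1$. By \eqref{harn}, $\zeta(h_t)$ is bounded, and by $(S_0)$ so is $\|h_t\|_\infty$. Now \eqref{main3} gives
\[
\|e^{\lambda t}P_tf-\alpha(f)h_t\|_\infty\le Ce^{-\gamma t}\|f\|_\infty .
\]
Taking $f=h_u$, we find $\|h_{t+u}-h_t\|_\infty\le Ce^{-\gamma t}$. Hence $h_t$ converges uniformly to some $h$ with $\alpha(h)=1$, and \eqref{QS} holds. Finally $\zeta(h)>0$ by $(S_0)$, so $h>0$ by \eqref{harn}. \qed

\section{Jumps along subspaces: the classification}\label{sec:class}

\subsection{The required properties and the result}

\noindent\textbf{Assumption $(\mathbf E)$.}
\begin{itemize}
\item[$(\mathbf E1)$] $\Lambda_t=vt+\Lambda^G_t$, where $v\in\R^d$ and $\Lambda^G$ is a L\'evy process in a subspace $G$. For each $t>0$, the law of $\Lambda^G_t$ has support $G$ and a bounded density with respect to $\Leb_G$.
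\item[$(\mathbf E2)$] $\nu=\sum_{i=1}^rk_i\,\Leb_{E_i}$ for some $r\ge0$ and nonzero subspaces $E_i$. Each $k_i$ is integrable, is bounded away from zero near the origin, and satisfies $0\le k_i(z)\le C(1+|z|)^{-\dim E_i}$.
\item[$(\mathbf E3)$] $G+E_1+\dots+E_r=\R^d$.
\end{itemize}
The choice $G=\{0\}$ gives piecewise deterministic processes. One may also take for $\Lambda^G$ a Brownian motion or a nondegenerate symmetric stable process in $G$.

A \emph{flat} is a subspace $F_I:=G+\sum_{i\in I}E_i$ with $I\subset\{1,\dots,r\}$. A \emph{trap} is a flat $F$ that contains $v$ and such that, for each $i$, either $E_i\subset F$ or $\dim(F+E_i)>\dim F+p$. The whole space is a trap. Let
\[
q:=\max\{d-\dim F:\ F\text{ is a trap}\}.
\]

\begin{theo}\label{th:class}
Assume $(\mathbf E)$.
\begin{itemize}
\item[(a)] For all $p$-admissible rates, $(S_q)$ holds. If $q=0$, then $X$ is exponentially quasi-ergodic.
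\item[(b)] Suppose $q>0$, and let $F$ be a trap of codimension $q$. Write $x=x'+x''$ with $x'\in F$ and $x''\perp F$. The rates $g\equiv1$ and $V(x)=|x'|^p+A|x''|^p$ are $p$-admissible. For $A$ large enough there is $c>0$ such that
\[
\PR_0(t<\ext)\ge c\,t^{q/p}\ \PR_\zeta(t<\ext),\qquad t\ge0,
\]
and there is a QSD that gives positive mass to $F$.
\end{itemize}
In particular, each of $(S_0)$ and \eqref{QS} holds for all time-independent $p$-admissible rates if and only if $q=0$.
\end{theo}

\begin{rem}
Let $v=0$ and $G=\{0\}$. Then $q=0$ exactly when the $E_i$ can be ordered so that each adds at most $p$ dimensions to the sum of its predecessors. If $q=0$, a greedy choice gives such an order. Conversely, $\dim(F+E_i)-\dim F=\dim E_i-\dim(E_i\cap F)$ is nonincreasing in $F$. Given such an order, a trap therefore contains $E_1$, then $E_2$, and so on.
\end{rem}

\begin{cor}\label{cor:gibbs}
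The Gibbs-type process of Subsection~\ref{sec:appli} satisfies \eqref{QS} for all $d$ and all $\sigma>0$.
\end{cor}

\begin{proof}
The function $\|x\|_\infty^2$ is $1$-regular. The $E_i$ are lines, so $\R^d$ is the only trap for $p=1$.
\end{proof}

The other example of \cite{Vel} has $r=1$, $E_1=\R^d$ and $v\ne0$. Its only proper flat is $\{0\}$, which does not contain $v$. So $q=0$ in that case too.

\subsection{Proof of Theorem~\ref{th:class}(a)}

We check the hypotheses of Proposition~\ref{prop:cont}, using two facts proved in the appendix.

\begin{fact}\label{fact:conv}
Let $F_1,\dots,F_k$ be subspaces with sum $F$, let $\rho_i\in\cD(F_i)$, and put $\rho:=\rho_1*\dots*\rho_k$. Then $\rho\in\cD(F)$. If the density of each $\rho_i$ is bounded away from zero near the origin, then every element of $\cD(F)$ is at most $C\rho^{*n}$ for some $C$ and $n$.
\end{fact}

\begin{fact}\label{fact:mix}
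In the setting of Subsection~\ref{sec:cont}, suppose that the law of $\xi_{N/3}$ has full support and is not singular with respect to the Lebesgue measure. Then $(H1)$ holds.
\end{fact}

\paragraph{Step 1: reachable measures.}
We claim that, for any $N$ and any flat $F=F_I$ containing $v$, every element of $\cD(F)$ is reachable.

Apply Fact~\ref{fact:mix} to $\Lambda^G$ in the space $G$, with no additional jumps. It shows that $\delta_{Nv}*\rho$ is reachable for all $\rho\in\cD(G)$. (This is immediate if $G=\{0\}$.) By $(\mathbf E2)$ and Fact~\ref{fact:conv}, every $\rho'\in\cD(\sum_{i\in I}E_i)$ is $\nu$-dominated. Hence $\delta_{Nv}*\rho*\rho'$ is reachable. As $Nv\in F$, Fact~\ref{fact:conv} shows that every element of $\cD(F)$ is dominated by such a measure.

This proves the claim. The case $F=\R^d$ is $(H1)$.

\paragraph{Step 2: choice of the window.}
By \eqref{doeblin} for windows of length one, some value $b_1\ge0$ of $b$ is valid for $N=1$ and all $s$. For an integer $N$ we may then take $b=Nb_1$.

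If every flat contains $v$, let $N=1$ and $\Omega^\circ=\Omega$. Otherwise, let $v_0>0$ be the least distance from $v$ to a flat that does not contain it. Choose $R$ such that $V\ge8(b_1+1)$ outside $B_R$, and an integer $N\ge\max(1,4R/v_0)$. Let $\Omega\setminus\Omega^\circ$ be the event that all the $z_i$ lie in a common flat $F$ with $v\notin F$.

On this event, the projection of $x+\xi_u$ on $F^\perp$ moves along a line at constant speed at least $v_0$. The path thus spends at most a time $2R/v_0\le N/2$ in $B_R$. Therefore, for all $s$, $n$ and $x$,
\[
U_n(x,\omega)\ge4N(b_1+1)\ge4M .
\]

\paragraph{Step 3: the ladders.}
Label each Poisson point by the term of $(\mathbf E2)$ that produced it, and let $I$ be the set of labels that occur. On $\Omega^\circ$ we have $v\in F_I$. By \eqref{muL} and Fact~\ref{fact:conv}, the law of $D$ on $\Omega_L\cap\Omega^\circ$ is thus a finite sum of measures $\rho\in\cD(F)$, where the $F$ are flats containing $v$.

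Consider one such $\rho$. If $F$ is not a trap, there is $i$ such that $E:=(F+E_i)\cap F^\perp$ satisfies $1\le\dim E\le p$. The measure $\eta:=\one_{B_1}\Leb_E$ is binding. Moreover $\rho*\eta\in\cD(F+E_i)$, so it is reachable by Step~1.

Repeating this at most $d$ times, we arrive at a measure in $\cD(F')$ for some trap $F'$. It gives mass at most $C\eps^{\dim F'}\le C\eps^{d-q}$ to any ball of radius $\eps\le1$. We have built a $q$-ladder, so $(H4)_q$ holds. \qed

\subsection{Proof of Theorem~\ref{th:class}(b)}

By concavity and subadditivity of $u\mapsto u^{p/2}$,
\[
\tfrac12\big(|x+y|^p+|x-y|^p\big)\le(|x|^2+|y|^2)^{p/2}\le|x|^p+|y|^p .
\]
So the rates are $p$-admissible.

\paragraph{Step 1: the motion inside the trap.}
Let $S_t$ be the semigroup of the process on $F$ that follows $\Lambda$, jumps along the $E_i\subset F$, and dies at rate $|x'|^p$. This process satisfies $(\mathbf E)$ in $F$. If $F'\subset F$ and $E_i\not\subset F$, then
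\[
\dim(F'+E_i)-\dim F'\ge\dim(F+E_i)-\dim F>p .
\]
Every trap of the process on $F$ is thus a trap of the original process. By minimality of $\dim F$, the only one is $F$. Part (a) then provides a QSD $\alpha_F$ with rate $\lambda_F$, and constants such that
\[
\|S_t\one\|_\infty\le C_1e^{-\lambda_Ft},\qquad S_t\one(0)\ge ce^{-\lambda_Ft}.
\]
If $F=\{0\}$, this holds trivially with $\lambda_F=0$.

Put $\nu_{\rm out}:=\sum_{E_i\not\subset F}k_i\Leb_{E_i}$ and $\lambda:=\lambda_F+|\nu_{\rm out}|$. Define
\[
T_tf(x):=e^{-|\nu_{\rm out}|t-A|x''|^pt}\,S_t[f(\cdot+x'')](x'),\qquad Jf(x):=\int f(x+z)\,\nu_{\rm out}(dz).
\]
Decomposing according to the jumps produced by $\nu_{\rm out}$,
\begin{equation}\label{dyson}
P_t=\sum_{n\ge0}\int_{t_0+\dots+t_n=t}T_{t_0}JT_{t_1}\cdots JT_{t_n}\ dt_1\cdots dt_n .
\end{equation}
The term $n=0$ gives $P_t\one(0)\ge ce^{-\lambda t}$.

\paragraph{Step 2: survival from $\zeta$.}
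Let $\nu''$ be the projection of $\nu_{\rm out}$ on $F^\perp$. Each of its terms is carried by a subspace of dimension larger than $p$. It has a bounded density there, because $(1+|z|)^{-\dim E_i}$ has bounded integrals over the translates of the proper subspace $E_i\cap F$ of $E_i$. Hence
\[
C_2:=\sup_{y\in F^\perp}\int\frac{\nu''(dw)}{|y+w|^p}<\infty .
\]
Let $A\ge2C_1C_2$. The projection of $\zeta$ on $F^\perp$ has a bounded density. So the $n$-th term of $e^{\lambda t}\zeta P_t\one$ in \eqref{dyson} is at most
\[
C\,C_1^{n+1}\int_{t_0+\dots+t_n=t}dt_1\cdots dt_n\int\Leb_{F^\perp}(dy_0)\int\nu''^{\otimes n}(dw)\ \exp\Big(-A\sum_{i=0}^nt_i|y_i|^p\Big),
\]
where $y_i:=y_0+w_1+\dots+w_i$.

Some index $l$ has $t_l\ge t/(n+1)$. For each $l$, on the corresponding region, we replace $t_l$ by this lower bound and take $(t_i)_{i\ne l}$, $y_l$ and $w$ as variables. Integrating each $t_i$, $i\neq l$, over $(0,\infty)$ gives the factor $\prod_{i\ne l}(A|y_i|^p)^{-1}$. We then integrate $w_n,\dots,w_{l+1}$ and $w_1,\dots,w_l$, in this order, and each integration gives at most $C_2/A$. The last integral, over $y_l$, is $C((n+1)/t)^{q/p}$. Altogether,
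\[
e^{\lambda t}\,\zeta P_t\one\le C\,t^{-q/p}\sum_{n\ge0}(n+1)^{1+q/p}\,2^{-n}.
\]
With Step~1, this proves the lower bound on the survival ratio.

\paragraph{Step 3: a concentrated QSD.}
Let $\mathcal G:=\int_0^\infty e^{\lambda u}T_u\,du$. Then $J\mathcal G\one\le C_1C_2/A\le1/2$. So $\hat\alpha:=\sum_{n\ge0}\alpha_F(J\mathcal G)^n$ is a finite measure, and $\hat\alpha=\alpha_F+\hat\alpha J\mathcal G$. Since $\alpha_FT_t=e^{-\lambda t}\alpha_F$, we deduce
\[
e^{-\lambda t}\hat\alpha=\hat\alpha T_t+\int_0^te^{-\lambda(t-u)}\,\hat\alpha JT_u\,du .
\]
We iterate this identity. After $n$ iterations the remainder has mass at most $|\hat\alpha|(|\nu_{\rm out}|t)^n/n!$. By \eqref{dyson}, $\hat\alpha P_t=e^{-\lambda t}\hat\alpha$. Thus $\hat\alpha/|\hat\alpha|$ is a QSD, and it charges $F$ because $\hat\alpha\ge\alpha_F$. \qed

\section{The case of an arbitrary L\'evy noise}\label{sec:levy}

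In the next theorem there is no upper bound on the jump law and no moment condition. Both $\nu$ and the L\'evy measure of $\Lambda$ may have atoms or singular continuous parts.

\begin{theo}\label{th:levy}
Let $\Lambda$ be any L\'evy process and $\nu$ any finite measure. In each of the following cases, $X$ is exponentially quasi-ergodic for all $p$-admissible rates.
\begin{itemize}
\item[(i)] There are subspaces $E_1,\dots,E_r$ and $c,\eps>0$ such that $\nu\ge c\,\one_{B_\eps}\Leb_{E_i}$ for each $i$. The sums $F_j:=E_1+\dots+E_j$, with $F_0:=\{0\}$, satisfy $F_r=\R^d$ and $\dim F_j\le\dim F_{j-1}+p$.
\item[(ii)] $p>1$, and there is a $C^1$ curve $\psi:[0,1]\to\R^d$, not contained in an affine hyperplane, such that $\nu$ dominates positive multiples of the images of the Lebesgue measure under $\psi$ and $-\psi$.
\item[(iii)] $d\le p$, and for some $t_0>0$ the law of $\xi_{t_0}$ has full support and is not singular. Here $\xi$ is the sum of $\Lambda$ and an independent compound Poisson process with L\'evy measure $\nu$.
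\end{itemize}
\end{theo}

\begin{proof}
Case (iii) follows from Fact~\ref{fact:mix} with $N=3t_0$, Corollary~\ref{cor:low} and Proposition~\ref{prop:cont}.

In cases (i) and (ii), we construct binding measures $\eta_1,\dots,\eta_k$ such that:
\begin{itemize}
\item each $\eta_1*\dots*\eta_j$ is $\nu$-dominated;
\item $\eta_1*\dots*\eta_k\in\cD(\R^d)$, with a density bounded away from zero near the origin.
\end{itemize}
Such measures form a $0$-ladder for every $\mu_L$, so $(H4)_0$ holds with $\Omega^\circ=\Omega$. By Fact~\ref{fact:conv}, $\one_{B_R}dx$ is then $\nu$-dominated for all $R$. Its convolution with a fixed nonzero $\mu_L$ is reachable, and it dominates a multiple of the Lebesgue measure on any given ball if $R$ is large. So $(H1)$ holds, and Proposition~\ref{prop:cont} applies.

In case (i), discard the indices with $F_j=F_{j-1}$, and let $\eta_j:=\one_{B_1}\Leb_{F_j\cap F_{j-1}^\perp}$. These measures are binding by Fact~\ref{fact:bind}(a). The convolution $\eta_1*\dots*\eta_j$ is uniform on a product of balls in $F_j$. It is $\nu$-dominated by Fact~\ref{fact:conv}.

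In case (ii), the derivatives of $\psi$ span $\R^d$. By the inverse function theorem, there are nontrivial compact intervals $I_1,\dots,I_d\subset(0,1)$ such that $(t_1,\dots,t_d)\mapsto\sum_j\psi(t_j)$ is a diffeomorphism on a neighbourhood of $\prod_jI_j$. Let $\rho_j$ and $\check\rho_j$ be the images of the Lebesgue measure on $I_j$ under $\psi$ and $-\psi$. Put $\eta_j:=\rho_j*\check\rho_j$, which is symmetric and $\nu$-dominated.

As $\psi$ is Lipschitz, $\eta_j(B_\eps)\ge c\eps$ for small $\eps$. So $\eta_j$ is binding, by Fact~\ref{fact:bind}(b). Finally $\rho_1*\dots*\rho_d$ has a bounded, compactly supported density $f$. The density $x\mapsto\int f(x+y)f(y)\,dy$ of $\eta_1*\dots*\eta_d$ is therefore bounded, continuous and positive at the origin.
\end{proof}

\begin{rem}
Nonsingularity is necessary in (iii). Suppose that the laws of $\xi_1,\xi_2,\dots$ are all carried by a Lebesgue-null set $\mathcal N$. For any probability measure $\alpha$, Fubini's theorem gives $\alpha(x+\mathcal N)=0$ for almost every $x$. But $\delta_xP_n$ is carried by $x+\mathcal N$, so \eqref{QS} fails. Hence a L\'evy process in dimension one or two whose marginals have full support, killed at a time-independent $2$-admissible rate, satisfies \eqref{QS} if and only if one of its marginals is nonsingular.
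\end{rem}

\section{Discussion}

\paragraph{Is the regularity of the rates needed?}
Yes. For $p<1$ and jumps along the axes without drift, $\{0\}$ is a trap. Theorem~\ref{th:class}(b) then gives a H\"older continuous extinction rate for which \eqref{ratio} fails. The general theorem of \cite[Section 5]{Vel} allows measurable rates, and it needs a condition on decay rates, called $(\mathbf J7)$ there. The two results are complementary: $1$-admissibility makes that condition unnecessary, while no H\"older exponent below one does. In the other direction, smoothness beyond $p=2$ does not move the threshold, since the counterexample for $p=2$ is a quadratic polynomial.

\paragraph{What does this mean for mutation--selection models?}
For $\Lambda=0$ and $g\equiv1$, the conditioned law is the solution of the replicator--mutator equation
\[
\partial_tu=\nu*u-|\nu|\,u-\Big(V-\int Vu\Big)u .
\]
In this equation, $E_i$ describes the traits that one class of mutations can affect. With smooth selection, mutations that affect one or two traits at a time give exponential relaxation, however rare they are and however many traits there are. If every mutation affects at least three traits, with bounded densities as in $(\mathbf E2)$, strong selection produces an equilibrium with an atom at the optimum.

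\paragraph{What is not covered?}
When $q>0$, a particular choice of rates may still give exponential convergence. Deciding this remains a quantitative question, to which criteria such as those of \cite{Vel,Vil} apply. Our proof also uses the fact that a surviving trajectory can be translated at a small cost. It does not treat killing at a boundary, or drifts that depend on the position.

\appendix
\section*{Appendix: proofs of the elementary facts}

\paragraph{Proof of Fact~\ref{fact:bind}.}
(a) Let $\varphi(y):=(|y|^p+\delta)^{-1}$ for $|y|\le1/(2A')$, and $\varphi:=0$ elsewhere. Any two points of its support are within distance one. With integrals taken against $\Leb_E$, this gives
\[
\int\varphi\,(\eta*\varphi)=\Big(\int\varphi\Big)^2,\qquad\text{while}\qquad\int|y|^p\varphi^2\le\int\varphi .
\]
Since $\dim E\le p$, we have $\int\varphi>A'$ for small $\delta>0$.

(b) Take $E=\R^d$ and $\varphi:=\one_{B_{2\eps}}$. Then $\int\varphi\,(\eta*\varphi)\ge\eps^d\eta(B_\eps)$ and $\int|y|^p\varphi^2\le(2\eps)^{d+p}$. Any sufficiently small $\eps$ is suitable. \qed

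\paragraph{Proof of Fact~\ref{fact:conv}.}
The measure $\rho$ is the image of $\rho_1\otimes\dots\otimes\rho_k$ under the sum map, which is a linear surjection from $\prod_iF_i$ onto $F$. Integrating along its kernel shows that $\rho\in\cD(F)$. Under the additional assumption, it also shows that $\rho\ge c\,\one_{B_\eps}\Leb_F$ for some $c,\eps>0$. For $n\ge2$, the $n$-th convolution power of $\one_{B_\eps}\Leb_F$ has a continuous density, positive on the open ball of radius $n\eps$ in $F$. \qed

\paragraph{Proof of Fact~\ref{fact:mix}.}
Let $\tilde\mu_L$ be the measure $\mu_L$ for windows of length $N/3$. By independence of the increments, $\tilde\mu_L^{*3}\le\mu_{3L}$. Moreover $\tilde\mu_L$ increases to the law of $\xi_{N/3}$.

For large $L$, we thus have $\tilde\mu_L\ge f\,dx$, where $f\ge0$ is bounded, has compact support and has positive integral. The function $f*f$ is continuous, so it is bounded away from zero on some ball $B(x_0,\eps)$.

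Given $R$, cover $B_R-x_0$ by finitely many balls of radius $\eps/2$. By the full support assumption, $\tilde\mu_L$ charges all of them when $L$ is large. Hence $\inf_{x\in B_R}\tilde\mu_L(B(x-x_0,\eps))>0$, and $\tilde\mu_L^{*3}\ge c\,\one_{B_R}dx$. \qed

\end{document}
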